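\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\Nf}{{\mathfrak N}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\AM}{{\mathrm{AM}}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Amenable quantum group algebras\\ and their amenability constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
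\begin{document}
\maketitle

\begin{abstract}
For a locally compact quantum group $\G$, let $\deg(\G)$ be the supremum of the sizes of the full matrix algebras contained in $L^\infty(\G)$. We prove that the Banach algebra $L^1(\G)$ is amenable if and only if $\G$ is amenable and $\deg(\G)$ is finite. Its amenability constant then lies between $\deg(\G)^{1/2}$ and $\deg(\G)$, and both bounds are attained. We also prove the conjecture of Alaghmandan and Spronk that the central Fourier algebra of a compact group is amenable only if the group is almost abelian.
\end{abstract}

\section*{Introduction}

Two Banach algebras, dual to each other, are attached to a locally compact group $G$: the group algebra $L^1(G)$ and Eymard's Fourier algebra $A(G)$ (\cite{Eym}). By B.~E.~Johnson's theorem, $L^1(G)$ is amenable precisely when $G$ is (\cite{Joh1}). The answer for $A(G)$ looks quite different. After work in \cite{Joh3} and \cite{LLW}, B.~E.~Forrest and V.~Runde proved that $A(G)$ is amenable precisely when $G$ is \emph{almost abelian}, that is, has an abelian subgroup of finite index (\cite{FR}). By \cite{Moo}, this means that the supremum $\deg(G)$ of the degrees of the irreducible unitary representations of $G$ is finite.

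The amenability constant $\AM$ measures how amenable an algebra is. Johnson computed $\AM_{A(G)}$ for finite $G$ in \cite{Joh3}. For arbitrary $G$, Runde showed in \cite{Run} that $\AM_{A(G)}\le\deg(G)$ and that $\AM_{A(G)}=1$ characterizes abelian groups, and he asked for better estimates from below. Y.~Choi then proved that $\AM_{A(G)}\ge\frac32$ for non-abelian $G$ (\cite{Cho}); further bounds and computations are in \cite{CG}.

Both $L^1(G)$ and $A(G)$ are instances of the convolution algebra $L^1(\G)$ of a locally compact quantum group in the sense of Kustermans and Vaes (\cite{KV1}, \cite{KV2}). Thus the theorems of Johnson and of Forrest and Runde settle the commutative and the co-commutative case of one question: \emph{when is $L^1(\G)$ an amenable Banach algebra?} Several necessary conditions are known. The quantum group must be amenable (\cite{Lau}, \cite{Rua}), its group-like unitaries must form an almost abelian group (\cite{KN}), and if it is compact, it must be of Kac type (\cite{CLR}). The proofs in \cite{FR} and \cite{Run} do not carry over, since they evaluate an approximate diagonal at the points of $G\times G$ and then use Host's idempotent theorem (\cite{Hos}).

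We answer the question for all locally compact quantum groups. Let $\deg(\G)$ be the supremum of those $k$ for which $L^\infty(\G)$ contains a copy of the matrix algebra $M_k$.

\begin{main}
Let $\G$ be a locally compact quantum group. Then $L^1(\G)$ is amenable if and only if $\G$ is amenable and $\deg(\G)<\infty$. In this case $\G$ is a Kac algebra, and
\[
 \deg(\G)^{1/2}\le\AM_{L^1(\G)}\le\deg(\G).
\]
\end{main}

For a group the degree is one, and the dual of a group is always amenable, so each of the two classical theorems detects just one of the two conditions. Both bounds are attained by non-commutative examples (Section \ref{sec:one}). The theorem extends the two results of \cite{Run}, and for Fourier algebras it gives the estimate from below $\AM_{A(G)}\ge\deg(G)^{1/2}$.

For the upper bound, we first show that finite degree forces the antipode and the counit to be bounded; this builds on a theorem of Krajczok and So{\l}tan on compact quantum groups (\cite{KS}). For the lower bound, we convert an approximate diagonal into a convolution operator which approximately factors through commutative $C^*$-algebras, but is positive and invertible on $L^2(\G)$. Such an operator cannot exist if $L^\infty(\G)$ contains large matrix algebras.

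The last section is independent of the others. There we settle the corresponding question for the algebra of class functions in $A(G)$, where $G$ is compact.

\section{Amenability and quantum group preliminaries}

We write $\otimes^\gamma$ and $\otimes^\lambda$ for the projective and injective tensor products of Banach spaces, $\|\cdot\|_\lambda$ for the injective norm, and $\vt$ for the tensor product of von Neumann algebras. The $k$-th amplification of a linear map $T$ is $T_k$. Inner products are linear in the first variable.

For a Banach algebra $\mathfrak A$, let $\Delta\colon\mathfrak A\otimes^\gamma\mathfrak A\to\mathfrak A$ be multiplication. An \emph{approximate diagonal} is a bounded net $(d_\alpha)$ in $\mathfrak A\otimes^\gamma\mathfrak A$ with $a\cdot d_\alpha-d_\alpha\cdot a\to0$ and $a\Delta d_\alpha\to a$ for all $a\in\mathfrak A$. The \emph{amenability constant} $\AM_{\mathfrak A}\in[1,\infty]$ is the infimum of the bounds of such nets. It is finite if and only if $\mathfrak A$ is amenable (\cite{Joh2}).

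A \emph{locally compact quantum group} $\G$ consists of a von Neumann algebra $M=L^\infty(\G)$ and a co-associative, normal, unital $^*$-homomorphism $\Gamma\colon M\to M\vt M$ which admits left and right Haar weights. The predual $L^1(\G)=M_*$ is a Banach algebra under $a*b=(a\otimes b)\circ\Gamma$, and acts on $M$ by
\[
 x\cdot a=(a\otimes\id)\Gamma x,\qquad a\cdot x=(\id\otimes a)\Gamma x .
\]
Let $\varphi$ be the left Haar weight, $(\sigma_t)$ its modular group, and $\Lambda\colon\Nf\to H$ its GNS map, where $\Nf=\{x\in M:\varphi(x^*x)<\infty\}$. Then $M$ is in standard form on $H$, and the graph of $\Lambda$ is closed in the product of the weak$^*$ and weak topologies (\cite{Tak}).

Let $W\in M\vt\B(H)$ be the left multiplicative unitary, and put $\lambda(a)=(a\otimes\id)(W)$. For $\xi,\eta\in H$, define $w_{\xi,\eta}\in M$ by
\[
 a(w_{\xi,\eta})=\la\lambda(a)\eta,\xi\ra\qquad(a\in L^1(\G)).
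\]
The closed linear span of these elements is a weak$^*$ dense $C^*$-subalgebra $C_0(\G)$ of $M$. The unitary $W$ is a multiplier of $C_0(\G)\otimes\mathcal K(H)$, and $\Gamma$ maps $C_0(\G)$ non-degenerately into the multipliers of $C_0(\G)\otimes_{\min}C_0(\G)$. We use the following facts from \cite{KV1} and \cite{KV2}.

\begin{itemize}
\item[(Q1)] We have $\Gamma x=W^*(1\otimes x)W$ and $W_{12}W_{13}W_{23}=W_{23}W_{12}$. Hence $\lambda$ is a homomorphism, $w_{\xi,\eta}\cdot a=w_{\lambda(a)^*\xi,\eta}$, and $a\cdot w_{\xi,\eta}=w_{\xi,\lambda(a)\eta}$. For an orthonormal basis $(e_i)$ of $H$, with weak$^*$ convergence,
\[
 \Gamma w_{\xi,\eta}=\sum_i w_{\xi,e_i}\otimes w_{e_i,\eta},\qquad
 \sum_i w_{\xi,e_i}w_{\eta,e_i}^*=\sum_i w_{e_i,\xi}^*w_{e_i,\eta}=\la\eta,\xi\ra1 .
\]
\item[(Q2)] If $x\in\Nf$ and $a\in L^1(\G)$, then $x\cdot a\in\Nf$ and $\Lambda(x\cdot a)=(a\otimes\id)(W^*)\Lambda(x)$.
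\item[(Q3)] The \emph{unitary antipode} $R$ is an involutive $^*$-anti-automorphism of $M$ which commutes with the \emph{scaling group} $(\tau_t)$. All of $R$, $\tau_t$, $\sigma_t$ preserve $C_0(\G)$, on which the two groups are pointwise norm continuous, and
\[
 \Gamma R=\mathrm{flip}\circ(R\otimes R)\Gamma,\qquad
 \Gamma\tau_t=(\tau_t\otimes\tau_t)\Gamma,\qquad
 \Gamma\sigma_t=(\tau_t\otimes\sigma_t)\Gamma .
\]
There are unitaries $P^{it}$ on $H$ with $\tau_t(w_{\xi,\eta})=w_{P^{it}\xi,P^{it}\eta}$.
\item[(Q4)] The map $t\mapsto\tau_t(w_{\xi,\eta})$ extends to a bounded, norm continuous function on the strip $-\frac12\le\operatorname{Im}z\le0$ which is holomorphic in the interior, and $R\tau_{-i/2}(w_{\xi,\eta})=w_{\eta,\xi}^*$.
\end{itemize}

We call $\G$ \emph{amenable} if $M$ has a left invariant mean or, equivalently, if there is a net $(g_\iota)$ of normal states with
\begin{equation}\label{day}
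 \|a*g_\iota-a(1)g_\iota\|\to0\qquad(a\in L^1(\G)).
\end{equation}
If $L^1(\G)$ is amenable, then so is $\G$ (\cite[Theorem 4.1]{Lau}; see also \cite{Rua}). We call $\G$ \emph{co-amenable} if some $\epsilon\in C_0(\G)^*$ satisfies $(\epsilon\otimes\id)(W)=1$. In that case $\epsilon$ is a character, $(\id\otimes\epsilon)\Gamma=\id$ on $C_0(\G)$, and $L^1(\G)$ has a two-sided approximate identity of states (\cite[Theorem 3.1]{BT}, \cite[Theorem 2]{HNR}).

\begin{definition}
The \emph{degree} $\deg(\G)$ is the supremum of those $k$ for which there are a projection $e\ne0$ and elements $v_1,\dots,v_k$ in $M$ with $v_p^*v_q=\delta_{pq}e$.
\end{definition}

By the type decomposition, $\deg(\G)\le N<\infty$ holds if and only if
\begin{equation}\label{dec}
 M\cong M_1(Z_1)\oplus_\infty\dots\oplus_\infty M_N(Z_N)
\end{equation}
with commutative, possibly zero, von Neumann algebras $Z_n$.

\section{An estimate from above for $\AM_{L^1(\G)}$}

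Throughout this section, $N:=\deg(\G)$ is finite.

We need the theorem of \cite{KS}: \emph{a compact quantum group whose irreducible representations have bounded dimension is of Kac type}, that is, the entrywise adjoint $\bar u=[u_{ij}^*]$ of each finite-dimensional unitary representation $u=[u_{ij}]$ is unitary. We apply it to a compact quantum group built as in So{\l}tan's quantum Bohr compactification (\cite{Sol}); for the role of the scaling group in that construction, compare \cite{DDS}.

\begin{proposition}\label{kac}
The quantum group $\G$ is co-amenable, its scaling group is trivial, and its Haar weights are traces. In particular, it is a Kac algebra.
\end{proposition}

\begin{proof}
Put $A=C_0(\G)$. For a finite-dimensional, non-degenerate $^*$-representation $\pi$ of $A$, let $u^\pi=(\pi\otimes\id)(W)$. This is a unitary matrix over $\B(H)$; let $\mathcal C(\pi)$ be the span of its entries. For $\pi\boxtimes\pi':=(\pi\otimes\pi')\Gamma$ we have $u^{\pi\boxtimes\pi'}=u^\pi_{13}u^{\pi'}_{23}$. The map $\mu\mapsto(\mu\otimes\id)(W)$ is injective on $A^*$, so the entries of the $u^\pi$, for pairwise inequivalent irreducible $\pi$, are linearly independent. We shall twice use that a finite orbit of an action of $\reals$ is a single point.

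Let $\pi$ be an irreducible representation of $A$. It is contained in $\rho|_A$ for some irreducible representation $\rho$ of the $C^*$-algebra $M$. By (\ref{dec}), $\rho$ has dimension at most $N$ and is determined up to equivalence by its restriction to the centre. As $\sigma_t$ fixes the centre, $\rho\sigma_t\cong\rho$. So every $\pi\sigma_t$ is contained in $\rho|_A$, and only finitely many classes occur among them. Hence $\pi\sigma_t\cong\pi$ for all $t$. The same follows for finite direct sums of irreducible representations.

By (Q3), we now have
\[
 (\pi\tau_t)\boxtimes\pi\cong(\pi\tau_t)\boxtimes(\pi\sigma_t)=(\pi\boxtimes\pi)\sigma_t\cong\pi\boxtimes\pi .
\]
Since $u^{\pi\tau_t}_{13}=u^{(\pi\tau_t)\boxtimes\pi}(u^\pi_{23})^*$, all the spaces $\mathcal C(\pi\tau_t)$ lie in the finite-dimensional span of $\mathcal C(\pi\boxtimes\pi)\mathcal C(\pi)^*$. By linear independence, only finitely many classes occur among the $\pi\tau_t$, so $\pi\tau_t\cong\pi$. Thus $\tau$ induces a continuous automorphism group of the matrix algebra $\pi(A)$, and $\pi(\tau_t(x))=F^{it}\pi(x)F^{-it}$ for a positive invertible matrix $F$.

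Let $\pi^c(x)=\pi(Rx)^\top$, which is again an irreducible representation, and let $D=(F^\top)^{1/2}$. By (Q4), $\pi(w_{\eta,\xi}^*)=F^{1/2}\pi(Rw_{\xi,\eta})F^{-1/2}$. Transposing this identity gives
\begin{equation}\label{conj}
 \overline{u^\pi}=(D^{-1}\otimes1)\,u^{\pi^c}(D\otimes1).
\end{equation}
Hence the sum $\mathcal O$ of all the spaces $\mathcal C(\pi)$ is a $^*$-algebra. It contains $1$, because the $u^\pi$ are unitary. Every element of $\mathcal O$ has the form $(\mu\otimes\id)(W)$ with $\mu\in A^*$, so $\G$ is co-amenable.

By (Q1), the $^*$-homomorphism $T\mapsto W(T\otimes1)W^*$ sends $u^\pi_{ij}$ to $\sum_k u^\pi_{ik}\otimes u^\pi_{kj}$. With the counit $u^\pi_{ij}\mapsto\delta_{ij}$ and the antipode $u^\pi_{ij}\mapsto(u^\pi_{ji})^*$, this makes $\mathcal O$ a Hopf $^*$-algebra spanned by coefficients of finite-dimensional unitary corepresentations. It is therefore the Hopf $^*$-algebra of a compact quantum group (\cite{DK}), whose irreducible representations are the $u^\pi$ with $\pi$ irreducible. They have dimension at most $N$, so the matrix (\ref{conj}) is unitary by \cite{KS}. This means that $D^{-2}\otimes1$ commutes with $u^{\pi^c}$. Thus $D$ and $F$ are scalar, and $\pi\tau_t=\pi$. As $\pi$ was arbitrary, $\tau$ is trivial.

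Finally, the second paragraph, applied to the character $\epsilon$, gives $\epsilon\sigma_t=\epsilon$. Applying $\id\otimes\epsilon$ to $\Gamma\sigma_t=(\id\otimes\sigma_t)\Gamma$ yields $\sigma_t=\id$. So $\varphi$ is a trace, as is the right Haar weight $\varphi R$.
\end{proof}

In particular, $R(w_{\xi,\eta})=w_{\eta,\xi}^*$. From (Q1), and by applying $R$, we get
\begin{equation}\label{antipode}
 \sum_i w_{\xi,e_i}R(w_{e_i,\eta})=\la\eta,\xi\ra1=\sum_i w_{e_i,\eta}R(w_{\xi,e_i}).
\end{equation}

\begin{lemma}\label{tensor}
\begin{enumerate}
\item[\rm(i)] Multiplication has norm at most $N$ on $M\otimes^\lambda M$, and at most $N^2$ on $(M\vt M)\otimes^\lambda(M\vt M)$.
\item[\rm(ii)] The canonical map $L^1(\G)\otimes^\gamma L^1(\G)\to(M\vt M)_*$ is bijective, and the norm of an element of $L^1(\G)\otimes^\gamma L^1(\G)$ equals its norm as a functional on $M\otimes^\lambda M$.
\end{enumerate}
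\end{lemma}

\begin{proof}
For $x,y\in M_n$ and unit vectors $\xi,\eta$, the form $\la xy\eta,\xi\ra=\sum_{j=1}^n\la xe_j,\xi\ra\la y\eta,e_j\ra$ is a sum of $n$ products of contractive functionals. Passing to irreducible representations proves (i).

By (\ref{dec}) and \cite[Corollary 2.4]{Run}, every bounded map from $M_*$ to $M$ is completely bounded. So the adjoint $M\vt M=\mathcal{CB}(M_*,M)\to\B(M_*,M)$ of the map in (ii) is bijective, and hence so is the map itself. The last assertion holds for every Banach space with the metric approximation property (\cite[Theorem 4.14]{Rya}). The space $M_*$ has this property, being a finite $\ell^1$-sum of $L^1$-spaces with finite-dimensional values.
\end{proof}

The next lemma is a substitute for the change of variables $(s,t)\mapsto(s^{-1},st)$ on a group.

\begin{lemma}\label{galois}
There are weak$^*$ continuous linear maps $\Sigma,\Sigma'$ on $M\vt M$ with
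\[
 \Sigma(y\otimes x)=\Gamma(x)(Ry\otimes1),\qquad\Sigma'(y\otimes x)=(Ry\otimes1)\Gamma(x).
\]
The first of them has the following properties.
\begin{enumerate}
\item[\rm(i)] $\Sigma\big((1\otimes x)\Gamma y\big)=\Gamma(x)(1\otimes y)$ for $x,y\in M$.
\item[\rm(ii)] If $(g_\iota)$ is as in {\rm(\ref{day})}, then $\|(a\otimes g_\iota)\Sigma-aR\otimes g_\iota\|\to0$ for $a\in L^1(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the centre of $M$. By (\ref{dec}), there are finitely many $m_r\in M$ and normal linear maps $E_r\colon M\to Z$ with $Ry=\sum_rE_r(y)m_r$. The $E_r$ are completely bounded because $Z$ is commutative. As $Z\otimes1$ commutes with $W$, we can take
\[
 \Sigma(X)=\sum_rW^*(E_r\otimes\id)(X)W(m_r\otimes1),\qquad\Sigma'(X)=\Sigma(X^*)^* .
\]

Clearly $\Sigma((1\otimes x)X)=\Gamma(x)\Sigma(X)$, so for (i) we need only $\Sigma(\Gamma y)=1\otimes y$, and we may take $y=w_{\xi,\eta}$. For $h\in L^1(\G)$, (Q1) and (\ref{antipode}) give
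\[
 (\id\otimes h)\Sigma(\Gamma y)=\sum_iw_{e_i,\lambda(h)\eta}R(w_{\xi,e_i})=\la\lambda(h)\eta,\xi\ra1=h(y)1 .
\]

For $B\in(M\vt M)_*$, let $B\cdot g$ be obtained by convolving the second leg with $g$ on the right. Then $\|B\cdot g_\iota-B(\,\cdot\otimes1)\otimes g_\iota\|\to0$: this is (\ref{day}) for elementary tensors, and follows in general by density. Fix a normal state $h$ and take $B=(a\otimes h)\Sigma$. Then $B(\,\cdot\otimes1)=aR$ and $B\cdot g_\iota=(a\otimes(h*g_\iota))\Sigma$. Since $\|h*g_\iota-g_\iota\|\to0$, (ii) follows.
\end{proof}

We can now imitate the usual approximate diagonal of an amenable group algebra.

\begin{theorem}\label{above}
If $\G$ is amenable, then $\AM_{L^1(\G)}\le\deg(\G)$.
\end{theorem}

\begin{proof}
For a normal state $g$ and $a\in L^1(\G)$, define functionals on $M\otimes^\lambda M$ by
\[
 P_g(a)(x\otimes y)=g\big((x\cdot a)R(y)\big),\qquad Q_g(a)(x\otimes y)=g\big(xR(a\cdot y)\big).
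\]
They have norm at most $N\|a\|$ by Lemma \ref{tensor}(i). By (Q3),
\[
 P_g(a)(x\otimes y)=(gR\otimes aR)\Sigma'(Ry\otimes Rx),
\]
so $P_g(a)$ extends normally to $M\vt M$. By Lemma \ref{tensor}(ii), it is an element of $L^1(\G)\otimes^\gamma L^1(\G)$ of norm at most $N\|a\|$. Moreover, $\Delta P_g(a)=a$, because (\ref{antipode}) gives
\[
 P_g(a)(\Gamma w_{\xi,\eta})=\sum_ig\big(w_{\lambda(a)^*\xi,e_i}R(w_{e_i,\eta})\big)=\la\eta,\lambda(a)^*\xi\ra=a(w_{\xi,\eta}).
\]
By Lemma \ref{galois}(i) and (Q3),
\[
 \big(P_g(a)-Q_g(a)\big)(x\otimes y)=\big((a\otimes g)\Sigma-aR\otimes g\big)\big((1\otimes x)\Gamma(Ry)\big).
\]
Let $(g_\iota)$ satisfy (\ref{day}). Lemmas \ref{tensor}(i) and \ref{galois}(ii) show that $\|P_{g_\iota}(a)-Q_{g_\iota}(a)\|\to0$.

Let $(f_\beta)$ be an approximate identity of states, which exists by Proposition \ref{kac}, and put $d_{\iota,\beta}=P_{g_\iota}(f_\beta)$. Then $\|d_{\iota,\beta}\|\le N$, $\Delta d_{\iota,\beta}=f_\beta$, and $a\cdot d_{\iota,\beta}=P_{g_\iota}(a*f_\beta)$. Furthermore,
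\[
 \big(P_{g_\iota}(f_\beta*a)-d_{\iota,\beta}\cdot a\big)(x\otimes y)=\big(P_{g_\iota}(a)-Q_{g_\iota}(a)\big)\big((x\cdot f_\beta)\otimes y\big).
\]
Using Lemma \ref{tensor}(ii) again, we obtain
\[
 \|a\cdot d_{\iota,\beta}-d_{\iota,\beta}\cdot a\|\le N\|a*f_\beta-f_\beta*a\|+\|P_{g_\iota}(a)-Q_{g_\iota}(a)\|\to0 .
\]
So $(d_{\iota,\beta})$ is an approximate diagonal bounded by $N$.
\end{proof}

\section{An estimate from below for $\AM_{L^1(\G)}$}

Now $\G$ is arbitrary. Its antipode may be unbounded, so we use the isometric involution
\[
 a^\flat(x)=\overline{a(R(x)^*)}
\]
on $L^1(\G)$. The regular representation has to be adjusted to this involution by means of $\tau_{-i/4}$, a device familiar from symmetric convolution semigroups (\cite{SV}). Put $x_{\xi,\eta}=\tau_{-i/4}(w_{\xi,\eta})$. By (Q4) and the three lines theorem, $\|x_{\xi,\eta}\|\le\|\xi\|\|\eta\|$. Hence
\[
 \la\kappa(\mu)\eta,\xi\ra=\mu(x_{\xi,\eta})
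\]
defines a contraction $\kappa\colon M^*\to\B(H)$, which is continuous from the weak$^*$ topology to the weak operator topology.

\begin{lemma}\label{kappa}
The restriction of $\kappa$ to $L^1(\G)$ is a non-degenerate homomorphism, and $\kappa(a^\flat)=\kappa(a)^*$.
\end{lemma}

\begin{proof}
The $a\in L^1(\G)$ for which $t\mapsto a\tau_t$ has an entire extension $z\mapsto a_z$ are dense. For such elements $\kappa(a)=\lambda(a_{-i/4})$, and $(a*b)_z=a_z*b_z$ by (Q3). So $\kappa$ is multiplicative.

The functions $z\mapsto\tau_{\bar z}(w_{\eta,\xi})^*$ and $z\mapsto R\tau_{z-i/2}(w_{\xi,\eta})$ are continuous on $0\le\operatorname{Im}z\le\frac12$, holomorphic inside, and equal on $\reals$ by (Q4). At $z=i/4$ we get $x_{\eta,\xi}^*=R(x_{\xi,\eta})$, which says that $\kappa(a^\flat)=\kappa(a)^*$.

If $\xi$ is orthogonal to $\kappa(L^1(\G))H$, then $x_{\xi,\eta}=0$ for all $\eta$. Thus $\tau_z(w_{\xi,\eta})$ vanishes on a horizontal line, so $w_{\xi,\eta}=0$ for all $\eta$, and $\xi=0$ by (Q1).
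\end{proof}

The elements $y_j$ in the next lemma form what quantum information theory calls the pretty good measurement, and the use of the Cauchy--Schwarz inequality is in the spirit of \cite{BK}.

\begin{lemma}\label{pgm}
Let $a_1,\dots,a_r,b_1,\dots,b_r\in L^1(\G)$, with $a_j\ge0$ and $\sum_ja_j(1)\le K$. There are positive $y_1,\dots,y_r\in M$ with $\sum_jy_j\le1$ such that $\mu=\sum_{j,l}a_j(y_l)\,b_l^\flat*b_j$ satisfies
\[
 \Big|\Big\la\kappa\Big(\sum_ja_j*b_j\Big)\zeta,\zeta\Big\ra\Big|^2\le K\la\kappa(\mu)\zeta,\zeta\ra\qquad(\zeta\in H,\ \|\zeta\|=1).
\]
\end{lemma}

\begin{proof}
Let $J$ be the modular conjugation, and let $\xi$ be the vector in the natural positive cone which represents $\sum_ja_j$. Then $J\xi=\xi$ and $\|\xi\|^2\le K$. Define
\[
 s(x,y)=\la xJyJ\xi,\xi\ra\qquad(x,y\in M).
\]
The cone is self-dual and is preserved by $xJxJ$, so $s$ is a positive semidefinite sesquilinear form. Also,
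\begin{equation}\label{s}
 |s(x,y)|\le\|x^*\xi\|\,\|y\xi\| .
\end{equation}
As $a_j\le\la\,\cdot\,\xi,\xi\ra$, there is a unique positive $y_j'\in M'$, supported on $\overline{M\xi}$, with $a_j(x)=\la xy_j'\xi,\xi\ra$. By uniqueness, $\sum_jy_j'$ is the projection onto $\overline{M\xi}$. Put $y_j=Jy_j'J\in M$. Then $y_j\ge0$, $\sum_jy_j\le1$, and $a_j(x)=s(x,y_j)$.

Fix a unit vector $\zeta$. Let $\beta_j=\kappa(b_j)\zeta$, let $(e_n)$ be an orthonormal basis of the span of the $\beta_j$, and put $c_n=\sum_j\la e_n,\beta_j\ra y_j$. By Lemma \ref{kappa},
\begin{align*}
 \Big\la\kappa\Big(\sum_ja_j*b_j\Big)\zeta,\zeta\Big\ra&=\sum_ja_j(x_{\zeta,\beta_j})=\sum_ns(x_{\zeta,e_n},c_n),\\
 \la\kappa(\mu)\zeta,\zeta\ra&=\sum_{j,l}s(y_l,y_j)\la\beta_j,\beta_l\ra=\sum_ns(c_n,c_n).
\end{align*}
By the Cauchy--Schwarz inequality, it remains to show that $\sum_ns(x_{\zeta,e_n},x_{\zeta,e_n})\le K$.

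Write $w_n=w_{\zeta,e_n}$. By (Q1) and (Q4),
\[
 \sum_nw_nw_n^*\le1,\qquad
 \sum_n\tau_{-i/2}(w_n)^*\tau_{-i/2}(w_n)=R\Big(\sum_nw_{e_n,\zeta}^*w_{e_n,\zeta}\Big)\le1 .
\]
The function
\[
 f(z)=\sum_ns\big(\tau_z(w_n),\tau_{\bar z-i/2}(w_n)\big)\qquad\big(-\tfrac12\le\operatorname{Im}z\le0\big)
\]
is bounded, continuous, and holomorphic in the interior. For real $t$, the last two inequalities and (\ref{s}) give $|f(t)|\le\|\xi\|^2\le K$, and we have $f(t-\frac i2)=\overline{f(t)}$. By the three lines theorem, $f(-\frac i4)\le K$, which is the required estimate.
\end{proof}

\begin{proposition}\label{theta}
Suppose that $2\AM_{L^1(\G)}<K<\infty$. Then there are a linear map $\Theta\colon M\to M$ and an operator $\theta\in\B(H)$ with $K^{-1}\le\theta\le K$ such that
\begin{enumerate}
\item[\rm(i)] $\|\Theta_k(Y)\|_{M_k(M)}\le K\|Y\|_\lambda$ for all $k$ and all $Y\in M_k\otimes M$;
\item[\rm(ii)] $\Theta(\Nf)\subset\Nf$, and $\Lambda(\Theta x)=\theta\Lambda(x)$ for $x\in\Nf$.
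\end{enumerate}
\end{proposition}

\begin{proof}
For $\mu\in M^*$, define $L_\mu\colon M\to M$ by $a(L_\mu x)=\mu(a\cdot x)$. If $\mu$ is normal, then $L_\mu x=x\cdot\mu$. Let $\mathcal S$ be the set of those $\mu\in M^*$ for which $\|\mu\|\le K$, $\kappa(\mu)\ge K^{-1}$, and $L_\mu$ satisfies the estimate in (i). It is convex and weak$^*$ compact. We first show that it is not empty.

Every $a\in L^1(\G)$ is a combination, with unimodular coefficients, of four positive functionals whose norms add up to at most $2\|a\|$. So there is an approximate diagonal $(d_\alpha)$ each of whose members is a finite sum
\[
 d=\sum_ja_j\otimes b_j,\qquad a_j\ge0,\quad\sum_ja_j(1)\le K,\quad\|b_j\|\le1 .
\]
For such $d$, take $y_l$ and $\mu$ from Lemma \ref{pgm}. Then $\|\mu\|\le\sum_{j,l}a_j(y_l)\le K$. Define
\[
 Tx=\sum_{j,l}(b_l^\flat*b_j)(x)\;a_j\cdot y_l\qquad(x\in M).
\]
The functionals $b_l^\flat*b_j$ are contractive, and the elements $a_j\cdot y_l$ are positive with sum at most $K$. Therefore $T$ satisfies the estimate in (i).

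For $x\in M$, the element $X=\sum_ly_l\otimes(x\cdot b_l^\flat)$ has injective norm at most $\|x\|$. For $a\in L^1(\G)$,
\begin{align*}
 \la d\cdot a,X\ra&=\sum_{j,l}a_j(y_l)\,(b_l^\flat*b_j*a)(x)=a(L_\mu x),\\
 \la a\cdot d,X\ra&=\sum_{j,l}(a*a_j)(y_l)\,(b_l^\flat*b_j)(x)=a(Tx).
\end{align*}
Consequently,
\begin{equation}\label{close}
 |a(L_\mu x-Tx)|\le\|a\cdot d-d\cdot a\|\,\|x\| .
\end{equation}

Write $\mu_\alpha$ and $T_\alpha$ for the objects built from $d_\alpha$. After passing to a subnet, $\mu_\alpha$ converges weak$^*$ to some $\mu\in M^*$. By (\ref{close}), $T_\alpha x\to L_\mu x$ weak$^*$ for each $x$, so $L_\mu$ satisfies the estimate in (i). Since $\kappa$ is a non-degenerate $^*$-representation and $a*\Delta d_\alpha\to a$, we have $\kappa(\Delta d_\alpha)\to1$ in the weak operator topology. Lemma \ref{pgm} now gives $\kappa(\mu)\ge K^{-1}$. Thus $\mu\in\mathcal S$.

By (Q3), $L_{\mu\tau_t}=\tau_{-t}L_\mu\tau_t$ and $\kappa(\mu\tau_t)=P^{-it}\kappa(\mu)P^{it}$. So the commuting maps $\mu\mapsto\mu\tau_t$ preserve $\mathcal S$, and by the Markov--Kakutani theorem they have a common fixed point $\mu\in\mathcal S$. Put $\theta=\kappa(\mu)$. The function $z\mapsto\mu(\tau_z(w_{\xi,\eta}))$ is constant, so $\mu(w_{\xi,\eta})=\la\theta\eta,\xi\ra$.

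Let $\bar\mu(x)=\overline{\mu(x^*)}$ and $\Theta=L_{\bar\mu}$. As $\Theta x=(L_\mu x^*)^*$, (i) holds. Choose a bounded net $(a_\beta)$ in $L^1(\G)$ which converges weak$^*$ to $\bar\mu$. Then $x\cdot a_\beta\to\Theta x$ weak$^*$, and
\[
 \la(a_\beta\otimes\id)(W^*)\eta,\xi\ra=a_\beta(w_{\eta,\xi}^*)\to\overline{\la\theta\xi,\eta\ra}=\la\theta\eta,\xi\ra .
\]
Now (ii) follows from (Q2) and the closedness of the graph of $\Lambda$.
\end{proof}

\begin{proposition}\label{finite}
If $L^1(\G)$ is amenable, then $\deg(\G)<\infty$.
\end{proposition}

\begin{proof}
Take $K,\Theta,\theta$ as in Proposition \ref{theta}. Suppose that $v_p^*v_q=\delta_{pq}e$ for $p,q=1,\dots,k$, where $e$ is a non-zero projection and $k>K^4$. Define operators on the Banach space $eM$ and on the Hilbert space $eH$ by
\[
 \Phi(c)=\frac1k\sum_pv_p^*\Theta(v_pc),\qquad\phi=\frac1k\sum_pv_p^*\theta v_p .
\]
Then $\Phi$ preserves $e\Nf$, on which $\Lambda\Phi=\phi\Lambda$, and the spectrum of $\phi$ lies in $[K^{-1},K]$.

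For $c\in eM$ and scalars $t_p$, we have $\|\sum_pt_pv_pc\|=(\sum_p|t_p|^2)^{1/2}\|c\|$. So the column with entries $v_pc$ has injective norm $\|c\|$, and the column with entries $\Theta(v_pc)$ has operator norm at most $K\|c\|$. The row with entries $v_p^*$ has norm $\sqrt k$. Hence $\|\Phi\|\le K/\sqrt k<K^{-1}$.

By Runge's theorem, there are polynomials $q_n$ which converge uniformly to $1$ on a neighbourhood of the disc $\{|z|\le K/\sqrt k\}$, and uniformly to $0$ on $[K^{-1},K]$. For $c\in e\Nf$, it follows that $q_n(\Phi)c\to c$ in norm, while
\[
 \Lambda(q_n(\Phi)c)=q_n(\phi)\Lambda(c)\to0 .
\]
As $\Lambda$ is closed and injective, $c=0$. Thus $e\Nf=\{0\}$, which contradicts the weak$^*$ density of $\Nf$ in $M$.
\end{proof}

Once the degree is known to be finite, the Haar weight is a trace, and the same map $\Theta$ gives a sharp estimate.

\begin{theorem}\label{below}
For every locally compact quantum group, $\deg(\G)\le\AM_{L^1(\G)}^2$.
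\end{theorem}

\begin{proof}
We may suppose that $L^1(\G)$ is amenable. By Propositions \ref{finite} and \ref{kac}, $k=\deg(\G)$ is finite and $\varphi$ is a trace. Choose $e,v_1,\dots,v_k$ as in the definition of the degree. Replacing $e$ by a non-zero subprojection, we may suppose that $\varphi(e)<\infty$.

Take $K,\Theta,\theta$ as in Proposition \ref{theta}. The matrix $Y=[v_pv_q^*]\in M_k(M)$ is positive, with $(\operatorname{Tr}\otimes\varphi)(Y)=k\varphi(e)$. Slicing $Y$ by a contractive functional on $M_k$ gives $\sum_{p,q}t_{pq}v_pv_q^*$, where $[t_{pq}]$ has trace norm at most one. So $\|Y\|_\lambda\le1$ and $\|\Theta_k(Y)\|\le K$. Therefore
\[
 \frac{k^2\varphi(e)}K\le\sum_{p,q}\la\theta\Lambda(v_pv_q^*),\Lambda(v_pv_q^*)\ra
 =(\operatorname{Tr}\otimes\varphi)\big(Y\Theta_k(Y)\big)\le Kk\varphi(e).
\]
Thus $k\le K^2$, and so $\deg(\G)\le4\AM_{L^1(\G)}^2$.

Apply this to the product quantum group $\G^n$, whose von Neumann algebra $M^{\bar\otimes n}$ has degree at least $k^n$. The $n$-fold projective tensor power of $L^1(\G)$ has amenability constant at most $\AM_{L^1(\G)}^n$, and it maps into $L^1(\G^n)$ by a contractive homomorphism with dense range. Hence $k^n\le4\AM_{L^1(\G)}^{2n}$. Take $n$-th roots and let $n\to\infty$.
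\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $L^1(\G)$ is amenable, then $\G$ is amenable (\cite{Lau}), and $\deg(\G)<\infty$ by Proposition \ref{finite}. The converse and the upper bound are Theorem \ref{above}. The remaining assertions are Proposition \ref{kac} and Theorem \ref{below}.
\end{proof}

\section{The extreme cases}\label{sec:one}

The degree is one exactly when $L^\infty(\G)$ is commutative, that is, when $\G$ is a locally compact group. This gives the quantum version of \cite[Theorem 3.5]{Run}, together with a gap.

\begin{corollary}
We have $\AM_{L^1(\G)}=1$ if and only if $\G$ is an amenable locally compact group. In all other cases $\AM_{L^1(\G)}\ge\sqrt2$.
\end{corollary}

\begin{corollary}\label{fourier}
For every locally compact group $G$,
\[
 \deg(G)^{1/2}\le\AM_{A(G)}\le\deg(G).
\]
\end{corollary}

\begin{proof}
The quantum group $\G$ with $L^\infty(\G)=\VN(G)$ is amenable, and $L^1(\G)=A(G)$. As noted in the proof of \cite[Proposition 2.5]{Run}, $\deg(\G)\le\deg(G)$. Conversely, suppose that $\deg(\G)<\infty$. By Proposition \ref{kac} and its proof, $C^*_r(G)$ has a character, and its irreducible representations have dimension at most $\deg(\G)$. So $G$ is amenable, $C^*(G)=C_r^*(G)$, and $\deg(G)\le\deg(\G)$.
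\end{proof}

\begin{remark}
Together with \cite{Moo}, Corollary \ref{fourier} proves the theorem of Forrest and Runde without Host's theorem. The Main Theorem also decides the compact quantum version of the problem studied in \cite{Joh3}: the Fourier algebra of a compact quantum group is amenable if and only if the irreducible representations have bounded dimension and the discrete dual is amenable.
\end{remark}

There are non-abelian groups with $\AM_{A(G)}=\deg(G)<\infty$ (\cite[Theorem 1.10]{Cho}), so the upper bound is attained. To attain the lower bound, we use a standard cocycle deformation (compare \cite{EV}) along a finite subgroup whose conjugates shrink to the identity.

\begin{example}
For every $n\ge2$ there is a quantum group with $\deg(\G)=n^2$ and $\AM_{L^1(\G)}=n$.

Let $F=(\Z/n\Z)^2$, let $F((t))$ be the locally compact group of formal Laurent series with coefficients in $F$, and let $G=F((t))\rtimes\Z$, where the generator $g$ of $\Z$ acts as multiplication by $t$. Regard $F$ as the subgroup of constant series. The group $G$ is solvable, and $g^rFg^{-r}$ shrinks to the identity as $r\to\infty$.

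Identify $\hat F$ with $(\Z/n\Z)^2$. For $\chi=(p,q)$, let $U_\chi=S^pC^q\in M_n$, where $S$ and $C$ are the cyclic shift and clock matrices. The space $L^\infty(G)$ is the direct sum of the subspaces
\[
 E_{\chi,\chi'}=\{x:x(fsf')=\chi(f)x(s)\chi'(f')\text{ for }f,f'\in F\}.
\]
Define an injective linear map $j\colon L^\infty(G)\to M_n\otimes L^\infty(G)\otimes M_n$ by $j(x)=U_\chi\otimes x\otimes\overline{U_{\chi'}}$ for $x\in E_{\chi,\chi'}$. Its range $M$ is the fixed point algebra of an action of $F\times F$ which covers two-sided translation. That translation action is free on the open set $G\setminus F((t))$, so $M$ has degree $n^2$.

Transport the comultiplication of $L^\infty(G)$ to $M$ by $j$. It maps $E_{\chi,\chi'}$ into $\bigoplus_\psi E_{\chi,\psi}\vt E_{\psi,\chi'}$, and $\psi\mapsto\overline{U_\psi}\otimes U_\psi$ is a unitary representation, so the transported map is a $^*$-homomorphism. The Haar integrals of $G$, tensored on both sides with the normalized trace $\operatorname{tr}$, restrict to Haar weights on $M$. We obtain a quantum group $\G$, and $j$ identifies $L^1(\G)$ with $L^1(G)$ under an equivalent norm $\|\cdot\|_\G$.

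The functional $\gamma$ on $M_n$ which sums the entries of the column indexed by $0$ has norm $\sqrt n$, and $\gamma(U_\chi)=\gamma(\overline{U_\chi})=1$. Let $m$ be normalized Haar measure on $F$. If $a=a*m$ in $L^1(G)$, then $a=(\gamma\otimes a\otimes\operatorname{tr})\circ j$, so $\|a\|_\G\le\sqrt n\|a\|_1$. The same bound holds if $a=m*a$. Hence
\[
 \Psi_r(a\otimes b)=(a*\delta_{g^r}*m)\otimes(m*\delta_{g^{-r}}*b)
\]
defines a bimodule map of norm at most $n$ from $L^1(G)\otimes^\gamma L^1(G)$ to $L^1(\G)\otimes^\gamma L^1(\G)$. As $g^rFg^{-r}$ shrinks to the identity, $\Delta\Psi_r(d)\to\Delta d$ for each $d$. Now $L^1(G)$ has an approximate diagonal $(d_\alpha)$ bounded by one (\cite{Sto}). The elements $\Psi_r(d_\alpha)$, with $r$ large depending on $\alpha$, form an approximate diagonal for $L^1(\G)$ bounded by $n$. By Theorem \ref{below}, $\AM_{L^1(\G)}=n$.
\end{example}

\section{The central Fourier algebra}

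For a compact group $G$, let $ZA(G)$ be the closed subalgebra of class functions in $A(G)$. M.~Alaghmandan and N.~Spronk proved that $ZA(G)$ is amenable if $G$ is almost abelian, and conjectured the converse (\cite{AS}). The converse is known when the identity component is non-abelian and for certain totally disconnected groups (\cite{AS}, \cite{Vuj}). We prove it in general by applying the idea of \cite[Lemma 3.1]{Run} to the conjugacy relation.

\begin{theorem}
For a compact group $G$, the algebra $ZA(G)$ is amenable if and only if $G$ is almost abelian.
\end{theorem}

\begin{proof}
Only necessity has to be shown. Let $(d_\alpha)$ be an approximate diagonal for $ZA(G)$, viewed as a bounded net in $A(G\times G)$, and consider the closed set
\[
 E=\{(x,y)\in G\times G:x\text{ is conjugate to }y\}.
\]
If $(x,y)\in E$, then $d_\alpha(x,y)=d_\alpha(x,x)\to1$. Otherwise, the character of some irreducible representation separates $x$ from $y$, and asymptotic centrality gives $d_\alpha(x,y)\to0$. By \cite[(2.25)]{Eym}, the indicator function of $E$ lies in the Fourier--Stieltjes algebra of $G\times G$ with the discrete topology. By Host's theorem (\cite{Hos}), $E$ belongs to the coset ring.

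So $E$ is a finite union of sets $cL\setminus(D_1\cup\dots\cup D_r)$, where $L$ is a subgroup and the $D_i\subset cL$ are left cosets of subgroups of $L$. After splitting $cL$ into finitely many smaller cosets, we may suppose that all those subgroups have infinite index in $L$. Such a set is dense in $cL$. Indeed, if an open set $O$ meets $cL$, then finitely many left translates of $c^{-1}O\cap L$ cover $L$, because $\overline L$ is compact. But by \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index, so $O\cap cL$ is not contained in $D_1\cup\dots\cup D_r$. As $E$ is closed, it follows that $E=C_1\cup\dots\cup C_n$ with compact cosets $C_i$.

The set $E$ meets $\{e\}\times G$ only in $(e,e)$. If $(e,e)\notin C_i$, the first projection of $C_i$ therefore misses a neighbourhood of $e$. If $(e,e)\in C_i$, then $C_i$ is a subgroup on which the first projection is injective. Hence there is a symmetric open neighbourhood $V$ of $e$ whose elements have at most $n$ conjugates each.

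The open subgroup $G_0$ generated by $V$ is compact, so it equals $V^k$ for some $k$, and its conjugacy classes have at most $n^k$ elements. By another theorem of \cite{Neu}, a group with conjugacy classes of bounded finite size has a finite commutator subgroup. The commutator map on $G_0\times G_0$ is thus locally constant. It is trivial on $\{e\}\times G_0$, and so, by compactness, on $V'\times G_0$ for some neighbourhood $V'$ of $e$. Therefore the centre of $G_0$ is open, and it is an abelian subgroup of finite index in $G$.
\end{proof}

\renewcommand{\baselinestretch}{1.0}
\end{document}
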